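\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[shortlabels]{enumitem}

\newtheorem{teor}{Theorem}[section]
\newtheorem{cor}[teor]{Corollary}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{lemma}[teor]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[teor]{Example}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Max}{Max}
\DeclareMathOperator{\Min}{Min}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\Cl}{Cl}
\newcommand{\Zar}{\mathrm{Zar}}
\newcommand{\Zarmin}{\Zar_{\mathrm{min}}}
\newcommand{\RZ}{\mathrm{RZ}}
\newcommand{\cons}{\mathrm{cons}}
\newcommand{\q}{\mathfrak{q}}

\title{Noetherian Zariski spaces of arbitrary ring extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We prove that the Zariski space of an arbitrary extension $A\subseteq B$ of commutative rings is Noetherian if and only if every ring between $A$ and $B$ has Noetherian spectrum, and we classify these extensions. The main step is a dichotomy: an integrally closed extension is locally of pseudo-valuation type, or else some intermediate ring has a Cantor set of maximal ideals.
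\end{abstract}

\maketitle

\section{Introduction}
The valuation rings of a field $K$ that contain a subring $D$ form a compact space $\Zar(K|D)$, which goes back to Zariski \cite{zariski}. The construction makes sense for every extension $A\subseteq B$ of commutative rings. The resulting space, which we write $\Zar(B|A)$, is the affine case of Temkin's relative Riemann--Zariski space \cite{temkin}, that is, of the inverse limit of the proper models of a morphism of schemes. It is the classical space when $B$ is a field, and it is $\Spec(A)$ when $B=A$.

For $B$ a field, the Noetherian property was studied by Spirito in \cite{spirito-nc} and characterized in \cite{spirito}. He proved that an integrally closed local domain $D$ with quotient field $K$ is a pseudo-valuation domain as soon as the set $\Zarmin(K|D)$ of closed points is Noetherian \cite[Theorem 5.8]{spirito}, and he deduced a global criterion \cite[Theorem 5.11 and Corollary 5.12]{spirito}. The proofs use Kronecker function rings and the fact that $\Zar(K|D)$ is a tree, and neither is available for general $B$. A separate line of work asks when all rings between $A$ and $B$ are Noetherian; see Davis \cite{davis} and Wadsworth \cite{wadsworth}.

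In this paper we remove all hypotheses on $A$ and $B$ from Spirito's characterization, and we show that the answer also solves the topological version of the second problem. Our main result (Theorem \ref{teor:main}) says that $\Zar(B|A)$ is Noetherian if and only if every intermediate ring has Noetherian spectrum, that $\Zarmin(B|A)$ is Noetherian if and only if every intermediate ring has Noetherian maximal spectrum, and that each of these properties is equivalent to an explicit description of the extension. Already when $B$ is a field this strengthens \cite{spirito}, because the structure is obtained from a hypothesis on one intermediate ring at a time. Section \ref{sect:pv} introduces pseudo-valuation extensions and reduces their study to algebras over a field, which are treated in Section \ref{sect:field}. In Section \ref{sect:local} we show that any integrally closed extension that is not locally of this type has an intermediate ring with a Cantor set of maximal ideals (Theorem \ref{teor:cantor}). We also replace the Noetherian hypothesis of \cite[Theorem 5.8]{spirito} by a necessary and sufficient one (Corollary \ref{cor:pvd}). Section \ref{sect:global} contains the main theorem, its analogue for spaces that are scattered in the constructible topology (Theorem \ref{teor:scattered}), and its extension to separated morphisms of schemes (Corollary \ref{cor:schemes}).

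\section{Background}
Rings are commutative with identity, and compact spaces need not be Hausdorff. An \emph{intermediate ring} of $A\subseteq B$ is a ring $T$ with $A\subseteq T\subseteq B$. For $P\in\Spec(A)$, we write $\kappa(P)$ for the residue field and $B_P$ for $(A\setminus P)^{-1}B$. If $X$ is a spectral space, $X^\cons$ denotes $X$ with the constructible topology; see \cite{dst} for spectral spaces.

\subsection{The Zariski space of an extension}
Valuations $v\colon B\to\Gamma\cup\{0\}$ are written multiplicatively and taken up to equivalence. Thus $v$ is given by the prime ideal $\supp(v)=v^{-1}(0)$ and a valuation ring of the quotient field of $B/\supp(v)$. We write $\tau_\q$ for the trivial valuation with support $\q$. The set of all valuations on $B$ has the topology generated by the sets $\{v\mid v(a)\leq v(b)\neq0\}$, for $a,b\in B$.

Following \cite{kz}, we call $v$ \emph{special} if, whenever $v(b)\neq 0$, there is $c\in B$ with $v(bc)\geq1$. A special valuation that is $<1$ on an ideal of $B$ therefore vanishes on that ideal. The \emph{Zariski space} of $A\subseteq B$ is the subspace
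\[
\Zar(B|A):=\{v\mid v\text{ is special and }v(a)\leq1\text{ for all }a\in A\},
\]
and $\Zarmin(B|A)$ is the set of its closed points. In the notation of \cite{temkin}, $\Zar(B|A)=\mathrm{Val}_{\Spec(B)}(\Spec(A))$. If $B$ is a field, we recover the spaces of \cite{spirito}.

We use the following case $I=B$ of \cite[Proposition 2.6]{huber}. The special valuations form a spectral space, in which the sets $\{v(b)\leq1\}$ and $\{v(b)\geq1\}$ are open and compact. Moreover, there is a continuous retraction $r$ from the space of all valuations onto it, where $r(v)(b)=v(b)$ if $v(bc)\geq 1$ for some $c$, and $r(v)(b)=0$ otherwise.

It follows that $\Zar(B|A)$ is spectral, and that $\Zar(B|T)$ is closed in $\Zar(B|A)^\cons$ for each intermediate ring $T$. The next facts are immediate from the definitions.
\begin{itemize}
\item $\Zar(B|A)=\Zar(B|\overline{A})$, where $\overline{A}$ is the integral closure of $A$ in $B$.
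\item $\Zar(B|B)$ is the set of trivial valuations, and is homeomorphic to $\Spec(B)$.
\item $\Zar(B_P|A_P)$ is the subspace of those $v$ that equal $1$ on $A\setminus P$.
\item For $\q\in\Spec(B)$, the closure $\Cl(\tau_\q)$ consists of the $v$ with $\supp(v)\supseteq\q$, and is homeomorphic to $\Zar(B/\q\,|\,A/(\q\cap A))$.
\end{itemize}
The \emph{center} of $v\in\Zar(B|A)$ is the prime ideal $\gamma(v):=\{a\in A\mid v(a)<1\}$.

\begin{lemma}\label{lemma:center}
Let $A\subseteq B$ be a ring extension.
\begin{enumerate}[(a)]
\item The map $\gamma\colon\Zar(B|A)\to\Spec(A)$ is spectral, closed and surjective.
\item If $T$ is an intermediate ring, then $\Spec(T)$ is a continuous image of $\Zar(B|A)$, and $\Max(T)$ is contained in the image of $\Zarmin(B|A)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The preimage of the basic open set defined by $a$ is $\{v(a)\geq1\}$, so $\gamma$ is spectral. Let $\gamma(v)=P\subseteq P'$. Compose $v$ with a valuation ring of its residue field that dominates $(A/P)_{P'}$. This gives a specialization $v'$ of $v$, and $r(v')\in\Zar(B|A)$ is a specialization of $r(v)=v$ with center $P'$. A spectral map along which specializations lift is closed. Each minimal prime of $A$ is contracted from $B$, so it is the center of a trivial valuation. Hence $\gamma$ is surjective.

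(b) The set $\sigma(v):=\{t\in T\mid v(tt')<1\text{ for all }t'\in T\}$ is a prime ideal of $T$. The map $\sigma$ is continuous, because the sets $\{v(tt')\geq1\}$ are open. On $\Zar(B|T)$ it is the center map, so it is surjective. The preimage of a maximal ideal is closed and nonempty, and thus contains a closed point.
\end{proof}

\subsection{Noetherian and scattered spaces}
Noetherianity passes to subspaces, continuous images and finite unions, and a Noetherian Hausdorff space is finite. A space fails to be Noetherian exactly when it contains a sequence $(z_n)$ with $z_n\notin\Cl\{z_m\mid m>n\}$ for all $n$.

A space is \emph{scattered} if each nonempty subset has an isolated point. A space that maps continuously to a scattered space, with scattered fibres, is scattered. A Hausdorff continuous image of a scattered compact Hausdorff space is scattered. If $X$ is spectral and Noetherian, then $X^\cons$ is scattered.

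We say that a ring $T$ \emph{has a Cantor set of maximal ideals} if some closed subset of $\Spec(T)$ is homeomorphic to the Cantor set. Such a subset lies in $\Max(T)$, and its Zariski and constructible topologies agree. So $\Max(T)$ is not Noetherian and $\Spec(T)^\cons$ is not scattered. We also recall that the two topologies agree on the set $\Min(T)$ of minimal primes of any ring; in particular, $\Min(T)$ is Hausdorff.

\subsection{Integrally closed extensions}
We use Zariski's Main Theorem in the following form \cite[Tag 00Q9]{stacks}: if $R\subseteq S$ is of finite type, $R$ is integrally closed in $S$, and $Q\in\Spec(S)$ is isolated in its fibre over $\Spec(R)$, then $R[1/g]=S[1/g]$ for some $g\in R\setminus Q$.

Let $(A,M)$ be local and integrally closed in $B$. We call $t\in B$ \emph{free} if $t\notin A$ and $1\notin tM$. The second condition holds whenever $v(t)\leq1$ for some $v\in\gamma^{-1}(M)$. For domains, the next lemma is due to Seidenberg \cite[Theorem 6]{seidenberg}; it is applied to Zariski spaces in \cite{spirito-isol}.

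\begin{lemma}\label{lemma:free}
If $t$ is free, then every polynomial over $A$ that vanishes at $t$ has all its coefficients in $M$. Moreover, $v(t)=1$ for some $v\in\gamma^{-1}(M)$.
\end{lemma}
\begin{proof}
Suppose $a_nt^n+\cdots+a_0=0$, with some $a_i\notin M$ and $n$ minimal. Then $n\geq1$, and $a_nt$ is integral over $A$, so it lies in $A$. We have $a_n\in M$ because $t\notin A$, and then $a_nt\in M$ because $1\notin tM$. The relation $(a_nt+a_{n-1})t^{n-1}+\cdots+a_0=0$ contradicts the choice of $n$. Hence $A[t]/MA[t]$ is a polynomial ring over $A/M$. By Lemma \ref{lemma:center}, some $v\in\Zar(B|A[t])$ has center $MA[t]$, and it satisfies $v(t)=1$.
\end{proof}

\section{Pseudo-valuation extensions and reduction}\label{sect:pv}
Let $(A,M)$ be a local ring with residue field $\kappa$. We say that $A\subseteq B$ is a \emph{pseudo-valuation extension} (a \emph{PV extension}) if
\[
\text{for every }b\in B,\quad bM\subseteq M\quad\text{or}\quad 1\in bM.
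\]
The set $V:=\{b\in B\mid bM\subseteq M\}$ is an intermediate ring, and $M$ is an ideal of it. We call the $\kappa$-algebra $C:=V/M$ the \emph{residual algebra}. An arbitrary extension is \emph{locally PV} if $A_M\subseteq B_M$ is PV for every $M\in\Max(A)$; its residual algebras are denoted by $C_M$.

\begin{lemma}\label{lemma:types}
A PV extension is of one of the following two types.
\begin{enumerate}[(I)]
\item $V=B$. Then $M$ is an ideal of $B$, contained in its Jacobson radical.
\item $MB=B$, the ring $B$ is local with maximal ideal $N\subseteq M$, and $V/N$ is a valuation ring of $B/N$ with maximal ideal $M/N$. Then $C$ is a field.
\end{enumerate}
In both cases $\gamma^{-1}(M)$ is homeomorphic to $\Zar(C|\kappa)$. If $A$ is integrally closed in $B$, then every element of $C\setminus\kappa$ is transcendental over $\kappa$, and so $C$ is reduced.
\end{lemma}
\begin{proof}
If $V=B$, then $M$ is an ideal of $B$ and $1+M$ consists of units. The points of $\gamma^{-1}(M)$ are those that vanish on $M$, so they form $\Zar(B/M\,|\,\kappa)$.

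Suppose $V\neq B$. Each element of $B\setminus V$ has an inverse in $M$, so some $\pi\in M$ is a unit of $B$. Let $f$ be a nonunit of $B$ and let $b\in B$. Then $fb/\pi\in V$, so $fb\in M$ and $1+fb$ is a unit. Thus $B$ is local, with maximal ideal $N\subseteq M$, and $V/N$ is a valuation ring of $B/N$. An element of $V\setminus M$ is a unit of $B$ whose inverse must lie in $V$. Hence $M/N$ is the maximal ideal of $V/N$. The points of $\gamma^{-1}(M)$ vanish on $N$, so they correspond to the valuation rings of $B/N$ between $A/N$ and $V/N$. Reduction modulo $M/N$ identifies this space with $\Zar(C|\kappa)$, as in \cite[Lemma 3.2]{spirito}.

Finally, an element of $V$ whose class is algebraic over $\kappa$ is integral over $A$.
\end{proof}

If $B$ is a field and $A$ is not, the lemma shows that $A\subseteq B$ is PV exactly when $A$ is a pseudo-valuation domain \cite{pvd} with quotient field $B$. Another example is an extension in which every element of $B\setminus A$ has an inverse in $M$ (compare the semi-valuation rings of \cite{temkin}). In this case $C=\kappa$, and $\gamma^{-1}(M)$ is a single point.

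\begin{lemma}\label{lemma:nonmax}
Let $A\subseteq B$ be locally PV, and let $P$ be a nonmaximal prime of $A$.
\begin{enumerate}[(a)]
\item Every element of $B_P\setminus A_P$ has an inverse in $PA_P$. In particular, $\gamma^{-1}(P)$ is a single point $z_P$.
\item At most one minimal prime of $PB$ lies over $P$, and all the others lie over maximal ideals of $A$.
\item If $z\in\Zar(B|A)\setminus\Cl(z_P)$ and $\gamma(z)\supseteq P$, then some minimal prime of $PB$ lies over $\gamma(z)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We may assume that $(A,M)$ is local. Take $a\in M\setminus P$. Each $b\in B$ satisfies $ab\in A$ or has an inverse in $A$. So each element of $B_P\setminus A_P$ has an inverse in $A_P$, which cannot be a unit there.

(b) Let $\q$ be minimal over $PB$, with $P':=\q\cap A$ nonmaximal. No element of $P'A_{P'}$ is a unit of $B_{P'}$, so $A_{P'}=B_{P'}$ by (a). By minimality, $\q B_{P'}=PA_{P'}$. Thus $P'=P$, and $\q$ is uniquely determined.

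(c) By (a), we may localize at $\gamma(z)$. So we assume that $(A,M)$ is local, $A\subseteq B$ is PV, and $\gamma(z)=M\neq P$.

Suppose that the extension has type (II), so that $\supp(z)=N$. If $N\not\subseteq P$, then $A_P=B_P$, so $z_P$ is trivial, and its support is contained in $N$. If $N\subseteq P$, then $z_P$ has support $N$. Since $aV\subseteq A$ for $a\in M\setminus P$, the valuation ring of $z_P$ contains $V/N$, and hence contains that of $z$. In both cases $z\in\Cl(z_P)$, a contradiction.

So the extension has type (I). Then $A_P=B_P$, and $z_P=\tau_\q$, where $\q$ is the only prime of $B$ over $P$. Since $\supp(z)\supseteq M\supseteq PB$, the support of $z$ contains a minimal prime $\q'$ of $PB$. We have $\q'\neq\q$ because $z\notin\Cl(\tau_\q)$. By (b), $\q'$ lies over $M$.
\end{proof}

The next two results pass from the residual algebras to the extension, and back.

\begin{prop}\label{prop:reduction}
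Let $A\subseteq B$ be locally PV. Suppose that $\Zar(C_M|\kappa(M))$ is Noetherian for all $M\in\Max(A)$, and that $PB$ has finitely many minimal primes for all $P\in\Spec(A)$. If $\Spec(A)$ (respectively, $\Max(A)$) is Noetherian, then so is $\Zar(B|A)$ (respectively, $\Zarmin(B|A)$).
\end{prop}
\begin{proof}
Suppose that the space in question contains a sequence with $z_n\notin\Cl\{z_m\mid m>n\}$ for all $n$. This property passes to subsequences. The fibres of $\gamma$ are Noetherian by Lemmas \ref{lemma:types} and \ref{lemma:nonmax}, so we may assume that the centers $P_n:=\gamma(z_n)$ are distinct. Since $\gamma$ sends closed points to maximal ideals, in both cases the $P_n$ lie in a Noetherian space. We pass to a subsequence for which the closure of the centers in that space is minimal.

Now an element of $A$ that lies in infinitely many $P_n$ lies in all of them. Hence $P:=\bigcap_nP_n$ is a nonmaximal prime, and $P=\bigcap_{m>n}P_m$ for each $n$. As $\gamma$ is closed, $\Cl\{z_m\mid m>n\}$ contains a point with center $P$, which must be $z_P$. Therefore $z_n\notin\Cl(z_P)$. By Lemma \ref{lemma:nonmax}(c), each $P_n$ is the contraction of a minimal prime of $PB$, a contradiction.
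\end{proof}

\begin{lemma}\label{lemma:transfer}
Let $A\subseteq B$ be a ring extension, $M\in\Max(A)$, and $A_M\subseteq R\subseteq B_M$. Then $R/MR\simeq T/MT$ for some intermediate ring $T$. In particular, if $A_M\subseteq B_M$ is PV, every $\kappa(M)$-subalgebra of $C_M$ is a quotient of an intermediate ring.
\end{lemma}
\begin{proof}
The preimage $T$ of $R$ in $B$ satisfies $T_M=R$, which gives the first claim. For the second, let $R$ be the preimage of the subalgebra in $V$.
\end{proof}

\section{Algebras over a field}\label{sect:field}
Let $F$ be a field and $C$ a nonzero $F$-algebra. We write $\trdeg_FC\leq1$ if no two elements of $C$ are algebraically independent over $F$. In this case, $C/\q$ is an algebraic field extension of $F$ for each nonminimal prime $\q$. Hence $\dim(C)\leq1$, and every nontrivial $v\in\Zar(C|F)$ has its support in $\Min(C)$. Algebras of larger transcendence degree will be excluded by Theorem \ref{teor:cantor}.

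When $C$ is a field, $\Zar(C|F)$ is covered by the two charts attached to $x$ and $x^{-1}$, as in \cite[Corollary 5.5]{spirito-nc}. The following substitute does not require inverses.

\begin{lemma}\label{lemma:charts}
Let $C$ be a domain with $\trdeg_FC\leq1$. Then $\Zar(C|F)$ is the union of two subsets, closed in the constructible topology, each of which has at most one point or is homeomorphic to the spectrum of a subalgebra of $C$.
\end{lemma}
\begin{proof}
If $\Zar(C|F)$ contains at most one nontrivial valuation, we use $\Zar(C|C)$ and its complement. Otherwise, let $v_1\neq v_2$ be nontrivial; both have support $(0)$. Choose a finitely generated subalgebra $C_0$, with quotient field $L_0$, such that each $v_i$ takes a value $>1$ on $C_0$ and $v_1,v_2$ restrict to distinct places $p_1,p_2$ of $L_0$.

The normalization $C_1$ of $C_0$ is finite, so $dC_1\subseteq C_0$ for some nonzero $d\in C_0$. Let $E$ be the part of the divisor of $d$ supported at the places whose valuation rings contain $C_1$. These places do not include $p_1,p_2$. By Riemann's inequality, for large $n$ there is $y_i\in L_0$, transcendental over $F$, with $\operatorname{div}(y_i)\geq E-np_i$. Then $y_i\in dC_1\subseteq C$, and $p_i$ is its only pole in $L_0$. So no $v\in\Zar(C|F)$ is $>1$ at both $y_1$ and $y_2$, and
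\[
\Zar(C|F)=\Zar(C|T_1)\cup\Zar(C|T_2),
\]
where $T_i$ is the integral closure of $F[y_i]$ in $C$.

Let $T=T_i$ and $Q\in\Spec(T)$. Each $c\in C$ is a root of a polynomial over $F[y_i]$ whose coefficients generate the unit ideal. By Lemma \ref{lemma:free}, $c$ is not free over $T_Q$. Thus every element of $C_Q\setminus T_Q$ has an inverse in $QT_Q$, and only one point of $\Zar(C|T)$ has center $Q$. By Lemma \ref{lemma:center}, $\Zar(C|T)\to\Spec(T)$ is a homeomorphism.
\end{proof}

We say that $C$ has \emph{finite character over $F$} if $\trdeg_FC\leq1$, $\Spec(C)$ is Noetherian and, for each $x\in C$, we have $v(x)\in\{0,1\}$ for all but finitely many $v\in\Zar(C|F)$. For a field $C$ with $\trdeg_FC\leq 1$, this says that each nonzero element has finitely many zeros and poles.

\begin{prop}\label{prop:curves}
If $\trdeg_FC\leq1$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Zar(C|F)$ is Noetherian;
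\item $\Min(C)$ is finite, and $\Max(T)$ is Noetherian for each subalgebra $T$ of $C$;
\item $C$ has finite character over $F$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) $\Longrightarrow$ (ii) follows from Lemma \ref{lemma:center}(b).

(ii) $\Longrightarrow$ (i). The space is the finite union of the $\Zar(C/\q\,|\,F)$, for $\q\in\Min(C)$. A subalgebra $T$ of $C/\q$ is a quotient of a subalgebra of $C$, so $\Spec(T)=\Max(T)\cup\{(0)\}$ is Noetherian. Now apply Lemma \ref{lemma:charts}.

(i) $\Longrightarrow$ (iii). The space $\Spec(C)$ is Noetherian, so $\Min(C)$ is finite. Fix $x\in C$ and $\q\in\Min(C)$, and let $\Sigma$ be the set of $v\in\Zar(C|F)$ with support $\q$ and $v(x)\notin\{0,1\}$. If $\Sigma\neq\emptyset$, the class $\bar x$ of $x$ modulo $\q$ is transcendental over $F$. Two distinct points of $\Sigma$ have distinct restrictions to some finite extension $L_0$ of $F(\bar x)$. Restriction maps $\Sigma$ continuously to the set of zeros and poles of $\bar x$ in $L_0$, which is finite and discrete. So $\Sigma$ is Hausdorff and Noetherian, hence finite.

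(iii) $\Longrightarrow$ (i). Let $Y_\q$ be the set of nontrivial points with support $\q\in\Min(C)$. Each set $\{v(a)\leq v(b)\neq0\}$ meets $Y_\q$ in an empty or cofinite subset, so $Y_\q$ is Noetherian. The space is the union of $\Zar(C|C)$ and the finitely many $Y_\q$.
\end{proof}

\begin{prop}\label{prop:curves-sc}
Let $\trdeg_FC\leq1$. If $\Spec(T)^\cons$ is scattered for each subalgebra $T$ of $C$, then $\Zar(C|F)^\cons$ is scattered.
\end{prop}
\begin{proof}
By Lemma \ref{lemma:charts}, $\Zar(C/\q\,|\,F)^\cons$ is scattered for each prime $\q$. Let $Y$ be the set of nontrivial points of $\Zar(C|F)$. The map $\supp\colon Y\to\Min(C)$ is continuous for the Zariski topologies. It is therefore continuous for the constructible ones, since the two agree on $\Min(C)$. Its target and fibres are scattered in the constructible topology, so the same holds for $Y$. Finally, $Y$ is open in $\Zar(C|F)^\cons$, and its complement $\Spec(C)^\cons$ is scattered.
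\end{proof}

Finite character cannot be tested on a single affine chart, even for fields.

\begin{ex}
Let $p_1,p_2,\ldots$ be the places of $L_0:=\mathbb{Q}(X)$ given by the maximal ideals of $\mathbb{Q}[X]$. Set $L_n:=L_{n-1}(\sqrt{g_n})$, where $g_n$ is chosen by weak approximation to be a uniformizer at all places over $p_1,\ldots,p_n$ and to have residue $1$ at all poles of $X$. The former places ramify in $L_n$, and the latter split. In $L:=\bigcup_nL_n$, each $p_i$ has finitely many extensions, so the integral closure of $\mathbb{Q}[X]$ has Noetherian spectrum. But $X$ has infinitely many poles, so $\Zar(L|\mathbb{Q})$ is not Noetherian. Thus condition (vi) of \cite[Proposition 4.2]{spirito} has to be imposed on both $X$ and $X^{-1}$.
\end{ex}

\section{The local case}\label{sect:local}
Up to Lemma \ref{lemma:persist}, $(A,M)$ is a local ring integrally closed in $B$, and $Z:=\gamma^{-1}(M)$. An \emph{obstruction} is a pair $(\pi,b)\in M\times B$ such that
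\[
\pi b\notin A\quad\text{and}\quad 1\notin bM.
\]
An obstruction exists if and only if $A\subseteq B$ is not PV. Indeed, if $1\notin bM$, $\pi\in M$ and $\pi b\notin M$, then $\pi b\notin A$, as otherwise it would be a unit. For an obstruction, both $b$ and $\pi b$ are free, so Lemma \ref{lemma:free} gives
\begin{equation}\label{eq:vw}
v,w\in Z\quad\text{with}\quad v(b)=1,\quad w(\pi b)=1.
\end{equation}

We first compare the sizes of $b$ and $\pi$. The same comparison, for two regular parameters, is used for the interval rings of Heinzer, Loper, Olberding and Toeniskoetter \cite{interval}. When $B$ is a field, the fact that it takes an interval of values also follows from their connectedness theorem \cite{connected}.

\begin{prop}\label{prop:interval}
If $A\subseteq B$ is not PV, then $\Zarmin(B|A)$ maps continuously onto $[0,1]$.
\end{prop}
\begin{proof}
Let $(\pi,b)$ be an obstruction. With $m,n$ ranging over the positive integers, define
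\[
\varphi(z):=\inf\bigl(\{1\}\cup\{n/m\mid z(\pi^nb^m)\leq1\}\bigr)\qquad(z\in Z).
\]
Since $z(\pi)<1$, if $z(\pi^nb^m)\leq1$ and $n'/m'>n/m$, then $z(\pi^{n'}b^{m'})<1$. Hence, for $0<s<1$,
\[
\{\varphi<s\}=\bigcup_{n/m<s}\{z(\pi^nb^m)\leq1\},\qquad
\{\varphi>s\}=\bigcup_{n/m>s}\{z(\pi^nb^m)\geq1\},
\]
and $\varphi$ is continuous. Let $n<m$ and $t:=\pi^nb^m$. By \eqref{eq:vw}, $v(t)<1<w(t)$, so $t$ is free. Thus $z(t)=1$ for some $z\in Z$, and $\varphi(z)=n/m$. As $Z$ is compact, $\varphi(Z)=[0,1]$. Each point of $Z$ specializes to a point of $\Zarmin(B|A)\subseteq Z$, at which $\varphi$ has the same value.
\end{proof}

\begin{cor}\label{cor:pvd}
For an integrally closed local domain $D$ with quotient field $K$, the following are equivalent:
\begin{enumerate}[(i)]
\item $D$ is a pseudo-valuation domain;
\item $\Zarmin(K|D)$ is irreducible;
\item $\Zarmin(K|D)$ does not map continuously onto $[0,1]$.
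\end{enumerate}
They hold whenever $\Zarmin(K|D)$ is a union of fewer than $2^{\aleph_0}$ Noetherian subspaces.
\end{cor}
\begin{proof}
Under (i), $\Zarmin(K|D)$ is the set of closed points of the irreducible space $\Zar(C|\kappa)$, where $C$ is a field. These points are dense: each finitely generated subalgebra of $C$ has a $\kappa$-homomorphism to an algebraic closure of $\kappa$, and this extends to a place of $C$ with algebraic residue field. So (ii) holds. Clearly (ii) implies (iii), and (iii) implies (i) by Proposition \ref{prop:interval}. The last claim holds because a continuous real function on a Noetherian space takes finitely many values.
\end{proof}

We now turn to the harder task of detecting an obstruction in the spectrum of a single intermediate ring. We shall split $M$ into two maximal ideals, each of which again carries an obstruction, and then iterate.

\begin{lemma}\label{lemma:f}
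Let $(\pi,b)$ be an obstruction. There are $f\in\pi B\setminus A$ and $v_0,v_1\in Z$ such that $v_0(f)\leq v_0(\pi)$ and $v_1(1-f)\leq v_1(\pi)$.
\end{lemma}
\begin{proof}
Let $t:=\pi b^2$. By \eqref{eq:vw}, $v(t)=v(\pi)<1$ and $w(t)=w(\pi)^{-1}>1$. Put $v_0:=v$. If $1-t$ is a unit of $B$, take $f:=t/(t-1)$ and $v_1:=w$; this works because $1-f=1/(1-t)$. Otherwise, $1-t$ lies in a prime $\q$ of $B$. Since $\gamma$ is closed, $\Cl(\tau_\q)$ contains some $v_1\in Z$. Then $v_1(1-t)=0$, and we take $f:=t$. In both cases $f\notin A$, since otherwise $f$ and $1-f$ would both lie in $M$.
\end{proof}

Let $R$ be a local ring and $\pi$ a nonzerodivisor in its maximal ideal. We call $R$ \emph{$\pi$-wild} if $R$ is integrally closed in $R[1/\pi]$ and the extension $R\subseteq R[1/\pi]$ has an obstruction of the form $(\pi,b)$.

\begin{lemma}\label{lemma:persist}
Let $\pi\in M$, $u\in B\setminus A$ and $z\in Z$ satisfy $z(u)\leq z(\pi)$. Let $A'$ be the integral closure of $A[u]$ in $B$, and let $Q$ be the center of $z$ on $A'$. Then $Q$ is maximal. If $\pi$ is a unit of $B_Q$, then $A'_Q$ is $\pi$-wild.
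\end{lemma}
\begin{proof}
Since $z(u)<1$, we have $z\in\Zar(B|A')$, and $Q$ lies over the maximal ideal $(M,u)$ of $A[u]$. Hence $Q$ is maximal.

We claim that $u^2\notin\pi A'_Q$. Otherwise $su^2=\pi a$ for some $a\in A'$ and $s\in A'\setminus Q$. The ring $A'':=A[u,s,a]$ is finite over $A[u]$; let $Q'':=Q\cap A''$. A prime between $MA''$ and $Q''$ contains $u$, so it lies over $(M,u)$, and it equals $Q''$ by incomparability. Thus the maximal ideal $Q''$ is minimal over $MA''$, and so it is isolated in its fibre. As $A$ is local and integrally closed in $A''$, Zariski's Main Theorem gives $A''=A$. This contradicts $u\notin A$.

Suppose that $\pi$ is a unit of $B_Q$. Then $A'_Q\subseteq A'_Q[1/\pi]\subseteq B_Q$, and $A'_Q$ is integrally closed in $B_Q$. Let $b:=u^2/\pi^2$. By the claim, $\pi b\notin A'_Q$. Since $z(b)\leq1$, we have $1\notin bQA'_Q$. So $(\pi,b)$ is an obstruction.
\end{proof}

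Two primes of a ring are \emph{$\pi$-separated} if no prime containing $\pi$ is contained in both.

\begin{lemma}\label{lemma:split}
Let $(R,Q)$ be $\pi$-wild. There is $u\in R[1/\pi]$ such that the integral closure $R'$ of $R[u]$ in $R[1/\pi]$ has two $\pi$-separated maximal ideals $Q_0,Q_1$ over $Q$, with $R'_{Q_0}$ and $R'_{Q_1}$ both $\pi$-wild.
\end{lemma}
\begin{proof}
Apply Lemma \ref{lemma:f} to $R\subseteq R[1/\pi]$, and let
\[
u:=f^2(1-f)^2/\pi.
\]
Then $f$ is integral over $R[u]$. So $f\in R'$, and $u\notin R$ because $f\notin R$. Moreover, $v_i(u)\leq v_i(\pi)$ for $i=0,1$. By Lemma \ref{lemma:persist}, the center $Q_i$ of $v_i$ on $R'$ is maximal and $R'_{Q_i}$ is $\pi$-wild. A prime of $R'$ containing $\pi$ contains $f$ or $1-f$. Since $f\notin Q_1$ and $1-f\notin Q_0$, it cannot lie in both $Q_0$ and $Q_1$.
\end{proof}

\begin{teor}\label{teor:cantor}
Let $A$ be any ring integrally closed in $B$. If no intermediate ring has a Cantor set of maximal ideals, then $A\subseteq B$ is locally PV, and $\trdeg_{\kappa(M)}C_M\leq1$ for every $M\in\Max(A)$.
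\end{teor}
\begin{proof}
Suppose that $A_M\subseteq B_M$ is not PV. We construct an intermediate ring with a Cantor set of maximal ideals over $M$. By Lemma \ref{lemma:transfer}, we may assume that $A$ is local.

Take an obstruction $(\pi,b)$, and $f,v_1$ as in Lemma \ref{lemma:f}. Apply Lemma \ref{lemma:persist} to $u=1-f$ and $z=v_1$, obtaining a ring $A'$ and a maximal ideal $M'$ over $M$. Since $f\in\pi B$ and $f\in A'\setminus M'$, the element $\pi$ is a unit of $B_{M'}$. So $R_0:=A'_{M'}$ is $\pi$-wild. Let $S:=R_0[1/\pi]\subseteq B_{M'}$. By Lemma \ref{lemma:transfer} again, it is enough to find a ring between $R_0$ and $S$ with a Cantor set of maximal ideals over $M'R_0$.

We build rings $R_0\subseteq R_1\subseteq\cdots$, integrally closed in $S$, and finite sets $X_n\subseteq\Max(R_n)$, such that the members of $X_n$ are pairwise $\pi$-separated and have $\pi$-wild local rings. Start with $X_0:=\{M'R_0\}$. Given $R_n$ and $X_n$, choose $Q\in X_n$, and let $u\in(R_n)_Q[1/\pi]=S_Q$ be given by Lemma \ref{lemma:split}. Multiplying $u$ by an element of $R_n\setminus Q$ does not change $(R_n)_Q[u]$. So we may assume that $u\in S$, say $\pi^ku\in R_n$ with $k\geq1$.

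Let $Q'\in X_n\setminus\{Q\}$. As $Q$ and $Q'$ are $\pi$-separated, the multiplicative set $(R_n\setminus Q)(R_n\setminus Q')$ meets $\pi^kR_n$. Hence $c'cu\in R_n$ for some $c\in R_n\setminus Q$ and $c'\in R_n\setminus Q'$. After multiplying $u$ by these finitely many elements $c$, its image in $S_{Q'}$ lies in $(R_n)_{Q'}$ for every such $Q'$.

Let $R_{n+1}$ be the integral closure of $R_n[u]$ in $S$. Its localization at $R_n\setminus Q$ is the ring $R'$ of Lemma \ref{lemma:split}, and its localization at $R_n\setminus Q'$ is $(R_n)_{Q'}$. Let $X_{n+1}$ consist of the two primes over $Q$ given by that lemma and of the unique prime over each $Q'$. These primes are maximal, because they lie over maximal ideals and are maximal in the corresponding localizations. Their local rings are $\pi$-wild. The two over $Q$ are $\pi$-separated by the lemma, and so is any other pair, as one sees by contracting to $R_n$.

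At each step we choose a $Q$ whose ancestors have been split the least number of times. Then every branch is split infinitely often, so $X:=\varprojlim X_n$ is a Cantor set. For $R:=\bigcup_nR_n$, we have $\Spec(R)=\varprojlim\Spec(R_n)$. Each $X_n$ is closed in $\Spec(R_n)$, so $X$ is closed in $\Spec(R)$, and it lies over $M'R_0$. This proves the first assertion.

Now suppose that $x,y\in C_M$ are algebraically independent over $\kappa=\kappa(M)$. The ring $\kappa[x]$ is integrally closed in $\kappa[x,y]$, and the pair $(x,y)$ is an obstruction after localizing at $x\kappa[x]$. By the first part, some subalgebra of $\kappa[x,y]\subseteq C_M$ has a Cantor set of maximal ideals. By Lemma \ref{lemma:transfer}, so does an intermediate ring of $A\subseteq B$, a contradiction.
\end{proof}

\section{The global case}\label{sect:global}
We can now prove the main result.

\begin{teor}\label{teor:main}
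Let $A\subseteq B$ be any extension of commutative rings, and let $\overline{A}$ be the integral closure of $A$ in $B$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\Zar(B|A)$ is Noetherian;
\item $\Spec(T)$ is Noetherian for every intermediate ring $T$;
\item the following three conditions hold:
\begin{enumerate}[(a)]
\item $\Spec(\overline{A})$ is Noetherian;
\item $PB$ has finitely many minimal primes, for every $P\in\Spec(\overline{A})$;
\item $\overline{A}\subseteq B$ is locally PV, and each residual algebra $C_M$ has finite character over $\kappa(M)$.
\end{enumerate}
\end{enumerate}
The same equivalences hold with $\Zarmin(B|A)$ in \textup{(i)}, $\Max(T)$ in \textup{(ii)} and $\Max(\overline{A})$ in \textup{(a)}.
\end{teor}
\begin{proof}
We treat the two versions together. Lemma \ref{lemma:center}(b) gives (i) $\Longrightarrow$ (ii). For the other implications we may assume $A=\overline{A}$. Then (iii) $\Longrightarrow$ (i) follows from Propositions \ref{prop:curves} and \ref{prop:reduction}.

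(ii) $\Longrightarrow$ (iii). Condition (a) is clear. In both versions, every intermediate ring has Noetherian maximal spectrum. By Theorem \ref{teor:cantor}, $A\subseteq B$ is locally PV and $\trdeg_{\kappa(M)}C_M\leq1$ for all $M$.

Suppose that (b) fails for $P$, and let $J$ be the radical of $PB$. The infinite Hausdorff space $\Min(B/J)$ contains infinitely many disjoint nonempty open sets. So there are $y_1,y_2,\ldots\in B\setminus J$ with $y_ny_m\in J$ for $n\neq m$. A prime containing $J$ omits at most one $y_n$. If $P$ is nonmaximal and a minimal prime $\q$ of $J$ lies over $P$, we may therefore assume that $\q$ contains every $y_n$. Choose a minimal prime $\q_n$ of $J$ with $y_n\notin\q_n$. It lies over a maximal ideal $M_n\supseteq P$: this is clear if $P$ is maximal, and follows from Lemma \ref{lemma:nonmax}(b) otherwise. Since a prime of $B$ lies over $M_n$, the extension has type (I) at $M_n$. Thus $C_{M_n}=B/M_nB$. This ring is reduced, so $J\subseteq M_nB$.

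Fix $n$, and let $\eta$ be the image of $y_n$ in $C_{M_n}$. It is nonzero, because $M_nB\subseteq\q_n$. We check that it is not a unit. If $P$ is maximal, then $J=M_nB$ and $\eta$ is a zerodivisor. If not, then $A_P=B_P$ because the type is (I), so the prime $\q$ above exists. As $y_n\in\q$, the element $y_n$ is not a unit of $B_{M_n}$. Since $M_nB_{M_n}$ lies in the Jacobson radical, $\eta$ is not a unit either. By Lemma \ref{lemma:types}, $\eta$ is transcendental over $\kappa(M_n)$.

Let $T:=A[y_1,y_2,\ldots]$, and let $T_n$ be its image in $C_{M_n}$. Suppose $(\eta-1)g=1$ with $g\in T_n$. Multiplying by $\eta$, which kills the images of all other $y_m$, gives $(\eta-1)\eta\,h(\eta)=\eta$ for a polynomial $h$ over $\kappa(M_n)$. This is impossible for a transcendental element. Hence some maximal ideal $N_n$ of $T$ contains $y_n-1$ and the kernel of $T\to T_n$. Then $y_n\notin N_n$, while $y_m\in N_n$ for $m\neq n$. So the $N_n$ form an infinite discrete subspace of $\Max(T)$, a contradiction. This proves (b).

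Each $C_M$ is a field or equals $B/MB$, so it has finitely many minimal primes by (b). Its subalgebras have Noetherian maximal spectrum by Lemma \ref{lemma:transfer}. Proposition \ref{prop:curves} now gives (c).
\end{proof}

When $B$ is a field, condition (b) is automatic, and (i) $\Longleftrightarrow$ (iii) gives back \cite[Corollary 5.12]{spirito}. Condition (ii) then adds that the Zariski space of a domain is Noetherian exactly when every overring satisfies the ascending chain condition on radical ideals. For general $B$, condition (b) cannot be dropped, so the local-global principle of \cite[Theorem 5.11]{spirito} does not carry over unchanged.

\begin{ex}
Let $A=\mathbb{Z}$, and let $B$ be generated by elements $y_p$, one for each prime number $p$, with relations $py_p=0$ and $y_py_q=0$ for $p\neq q$. Then $B=\mathbb{Z}\oplus\bigoplus_py_p\mathbb{F}_p[y_p]$, and $A$ is integrally closed in $B$. At $p$, the extension is PV of type (I), with residual algebra $\mathbb{F}_p[y_p]$. So (a) and (c) hold, and every $\Zar(B_M|A_M)$ is Noetherian. But $B$ has infinitely many minimal primes, so $\Zarmin(B|A)$ is not Noetherian.
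\end{ex}

Since Theorem \ref{teor:cantor} produces a Cantor set, the local structure persists under a condition much weaker than Noetherianity.

\begin{teor}\label{teor:scattered}
For any ring extension $A\subseteq B$, the following are equivalent:
\begin{enumerate}[(i)]
\item $\Zar(B|A)^\cons$ is scattered;
\item $\Spec(T)^\cons$ is scattered for every intermediate ring $T$;
\item $\Spec(\overline{A})^\cons$ is scattered, $\overline{A}\subseteq B$ is locally PV and, for every $M\in\Max(\overline{A})$, $\trdeg_{\kappa(M)}C_M\leq1$ and $\Zar(C_M|\kappa(M))^\cons$ is scattered.
\end{enumerate}
\end{teor}
\begin{proof}
By Lemma \ref{lemma:center}(a), $\Spec(T)^\cons$ is a continuous image of the closed subspace $\Zar(B|T)^\cons$ of $\Zar(B|A)^\cons$. So (i) implies (ii). Theorem \ref{teor:cantor}, Lemma \ref{lemma:transfer} and Proposition \ref{prop:curves-sc} show that (ii) implies (iii). Under (iii), the continuous map $\Zar(B|A)^\cons\to\Spec(\overline{A})^\cons$ has a scattered target, and its fibres are scattered by Lemmas \ref{lemma:types} and \ref{lemma:nonmax}(a). This gives (i).
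\end{proof}

We end with the non-affine case. Let $Y\to X$ be a separated morphism of quasi-compact quasi-separated schemes. By a \emph{model} we mean a factorization $Y\to X'\to X$ in which $Y\to X'$ is schematically dominant and $X'\to X$ is separated and quasi-compact. The space $\RZ_Y(X)$ is the inverse limit of the models that are proper over $X$. By \cite[Theorem 1.1.3]{temkin}, there is a proper model $X_1$ such that $h\colon Y\to X_1$ is affine. Cover $X_1$ by finitely many affine open sets $\Spec(A_i)$, with preimages $\Spec(B_i)$ in $Y$. By the homeomorphism $\mathrm{Val}_Y(X_1)\simeq\RZ_Y(X_1)=\RZ_Y(X)$ of \cite[Corollary 3.4.7]{temkin}, the spaces $\Zar(B_i|A_i)$ form an open cover of $\RZ_Y(X)$. Thus Theorem \ref{teor:main}(iii), applied to the $A_i\subseteq B_i$, decides whether $\RZ_Y(X)$ is Noetherian. Condition (ii) takes the following form.

\begin{cor}\label{cor:schemes}
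$\RZ_Y(X)$ is Noetherian if and only if the underlying space of every model is Noetherian.
\end{cor}
\begin{proof}
Suppose that all models are Noetherian spaces. Let $A_i\subseteq T\subseteq B_i$, and let $j\colon\Spec(A_i)\to X_1$ be the inclusion. The preimage of $j_*\widetilde{T}$ under $h_*\mathcal{O}_Y\to j_*\widetilde{B_i}$ is a quasi-coherent subalgebra of $h_*\mathcal{O}_Y$. Its relative spectrum is a model containing $\Spec(T)$ as an open set, so $\Spec(T)$ is Noetherian. By Theorem \ref{teor:main}, each $\Zar(B_i|A_i)$ is Noetherian, and hence so is $\RZ_Y(X)$.

Conversely, let $\RZ_Y(X)$ be Noetherian and let $X'$ be a model. Every proper model of $X'\to X$ is a proper model of $Y\to X$. This gives a continuous map $\RZ_Y(X)\to\RZ_{X'}(X)$. Morphisms between proper models are surjective, so this map is surjective by compactness of the constructible topology. Hence $\RZ_{X'}(X)$ is Noetherian. The cover described above, applied to $X'\to X$, together with Lemma \ref{lemma:center}(b), shows that $X'$ is a finite union of Noetherian open sets.
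\end{proof}

\end{document}
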